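\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{A short proof of uniqueness and fast decay of correlations for
equilibrium states of non-uniformly expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Arbieto and Matheus: for open classes of
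non-uniformly expanding local diffeomorphisms and H\"older potentials of small
oscillation, the equilibrium state is unique, has positive Lyapunov exponents,
mixes exponentially fast and satisfies the central limit theorem. We compare the
transfer operator with the plain average over preimages, and we bound entropy by
counting cells along inverse branches. The proof needs no Markov partition,
hyperbolic times, Gibbs property, projective metric or Rokhlin formula. The
H\"older constant of the potential is arbitrary, and the map need not be
transitive.
\end{abstract}

\section{Introduction}

A uniformly expanding map of a compact connected manifold has exactly one
equilibrium state for each H\"older potential, and this state mixes exponentially
fast. The classical theory of Sinai, Ruelle and Bowen uses the contraction of
every inverse branch, both to control distortion and to produce a generating
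partition. These tools can fail once the map contracts somewhere, for instance
when a periodic point of an expanding torus endomorphism is turned into a saddle.

Oliveira~\cite{O} constructed equilibrium states for an open class of such maps,
and Oliveira and Viana~\cite{OV1,OV2} studied their uniqueness through the
transfer operator. The theorem of Arbieto and Matheus~\cite{AM} adds the speed of
mixing. Informally, it reads as follows.

\begin{quote}\itshape
Suppose that $f$ expands outside a region which contains only some of the
preimages of each point, and contracts very little inside that region. Then every
H\"older potential of small oscillation has a unique equilibrium state. This state
has positive Lyapunov exponents and exponential decay of correlations, and it
satisfies the central limit theorem.
\end{quote}

The argument of~\cite{AM} counts itineraries in a Markov partition, extracts
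hyperbolic times, proves a weak Gibbs property, contracts a projective metric and
applies Rokhlin's formula. Varandas and Viana~\cite{VV} removed the Markov
partition. Using hyperbolic times and a Ledrappier-type theorem, they obtained
finitely many ergodic equilibrium states, and uniqueness for topologically exact
maps. Castro and Varandas~\cite{CV} built on this work and proved a spectral gap
by projective metrics, for potentials whose H\"older constant is also small.
Kloeckner~\cite{K1} gave a brief perturbative proof of the spectral gap, again for
a small H\"older constant. See also~\cite{K2} for flat potentials and~\cite{ARS}
for hyperbolic potentials of topologically exact maps.

Our proof has three steps.
\begin{enumerate}
\item The average $Q$ over preimages contracts a H\"older seminorm. The iterates
of the transfer operator lie between two multiples of $Q^n$, and this gives a
Harnack inequality. Exponential convergence follows by repeatedly subtracting a
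constant.
\item One counting argument bounds $h_\eta(f)+\int\psi\,d\eta$ for every ergodic
measure $\eta$ and every continuous function $\psi$.
\item Three choices of $\psi$ give the positivity of the exponents, the upper
bound for the pressure, and uniqueness.
\end{enumerate}

Several ingredients have precedents. The contraction of $Q$ is the starting point
of~\cite{K1}, and a Lasota--Yorke inequality is already in~\cite{AM}. The closest
result to the first step is due to Champagnat, Strickler and
Villemonais~\cite{CSV}, who prove exponential convergence for penalized Markov
chains. Their criterion applies once Lemma~\ref{l.pair} is known, so what we offer
in Theorem~\ref{t.rpf} is a shorter, direct argument. That argument uses a cone of
Liverani's type~\cite{L} and Doeblin's subtraction of a common part
(see~\cite{Z}). Lemma~\ref{l.entropy} is a rough relative of Ruelle's folding
inequality~\cite{R2,Liu}, proved by running the counting of~\cite{R1} backwards.
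Uniqueness is a form of the classical tangent functional argument
\cite[Chapter~9]{W}, and the central limit theorem follows Gordin~\cite{G}.

Section~2 states the results. Section~3 treats the transfer operator and the
statistical properties, Section~4 proves existence, and Section~5 proves
uniqueness and concludes. Section~6, which the main theorems do not need, compares
our constants with those of~\cite{AM}.

\section{Preliminaries}

Let $M$ be a compact connected Riemannian manifold of dimension $d$ without
boundary, and let $f:M\to M$ be a $C^1$ local diffeomorphism. Then $f$ is a
covering map, and we denote by $k$ its number of sheets. We write $\|u\|$ for the
supremum norm, $\osc u=\max u-\min u$ and $S_nu=\sum_{j<n}u\circ f^j$. The Borel
$\sigma$-algebra is $\cF$. An \emph{equilibrium state} of a continuous potential
$\phi$ is an invariant probability $\eta$ that maximizes
\[
\cE(\eta)=h_\eta(f)+\int\phi\,d\eta .
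\]

\subsection{The class of transformations and potentials}

For continuous functions $u,\psi$ and for $s\ge0$, put
\[
Qu(x)=\frac1k\sum_{f(y)=x}u(y),\qquad \cL_\psi u=k\,Q(e^\psi u),
\]
\[
a(x)=\|Df(x)^{-1}\|,\qquad \Theta(s)=\|Q(a^s)\| .
\]
The function $\Theta$ is convex, being a supremum of convex functions. Our only
hypothesis is that $\phi$ is $\alpha$-H\"older, with $0<\alpha\le1$, and that
\begin{equation}\label{e.H}
e^{\osc\phi}\,\max\{\Theta(\alpha),\Theta(d)\}<1 .
\end{equation}

For comparison, we recall the standing hypotheses of~\cite{AM}.

\medskip\noindent
(H1) $M$ is covered by closed connected sets $R_1,\dots,R_{p+q}$, with disjoint
interiors and finite inner diameters, on each of which $f$ is injective. Here
$q<k$. There are $\sigma_1>1$ and $\delta_0>0$ such that $a\le\sigma_1^{-1}$ on
$R_i$ for $i>q$, and $a\le1+\delta_0$ everywhere. Each $f(R_i)$ is a union of sets
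$R_j$, and some iterate of $f$ maps every $R_i$ onto $M$.

\medskip\noindent
(H2) $\phi$ is $\alpha$-H\"older and $\osc\phi$ is small. Of the smallness
conditions imposed in~\cite{AM} we keep only condition (3) there, which gives
\[
e^{\osc\phi}\,\vartheta(\alpha)<1,\qquad\text{where}\quad
\vartheta(s)=\frac{k-q}{k}\,\sigma_1^{-s}+\frac qk\,(1+\delta_0)^s .
\]

Theorems A and B of~\cite{AM} assume (H1), (H2) and that $\delta_0$ is
sufficiently small. Theorem A assumes in addition a bound (H3) on
$\wedge^{d-1}Df$, and Theorem B a condition (H4) on $\det Df$.\footnote{We correct
two misprints of~\cite{AM}: $\sigma_1$ must exceed $1$, and the coboundary
condition in the central limit theorem concerns the centered observable.}

\subsection{Statement of the main theorems}

\begin{maintheorem}\label{t.I}
Assume~\eqref{e.H}. Then the following hold.
\begin{enumerate}
\item[(a)] The potential $\phi$ has a unique equilibrium state $\mu$, and all
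Lyapunov exponents of $\mu$ are positive. Moreover $\mu=h\nu$, where $h>0$ is
H\"older and $\nu$ is the eigenprobability of $\cL_\phi^*$ for the spectral radius
$\lambda$ of $\cL_\phi$. The pressure $\cE(\mu)$ equals $\log\lambda$.
\item[(b)] For each $\beta\in(0,1]$ there are $C>0$ and $\tau\in(0,1)$ such that,
for all $u\in L^1(\nu)$, $v\in C^\beta(M)$ and $n\ge0$,
\[
\Big|\int(u\circ f^n)\,v\,d\mu-\int u\,d\mu\int v\,d\mu\Big|
\le C\tau^n\|u\|_{L^1(\nu)}\|v\|_{C^\beta}.
\]
\item[(c)] Let $u$ be H\"older and $v=u-\int u\,d\mu$. The series
\[
\sigma^2=\int v^2\,d\mu+2\sum_{j\ge1}\int v\,(v\circ f^j)\,d\mu
\]
converges, and under $\mu$ the variables $S_nv/\sqrt n$ converge in law to the
centered Gaussian of variance $\sigma^2$. We have $\sigma=0$ if and only if
$v=\varphi\circ f-\varphi$ almost everywhere for some $\varphi\in L^1(\mu)$.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{t.II}
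Assume (H1) and (H2), and let $\delta_0$ be so small that
\begin{equation}\label{e.delta}
q\,(1+\delta_0)^d\log(1+\delta_0)\le(k-q)\,\sigma_1^{-d}\log\sigma_1 .
\end{equation}
Then all conclusions of Theorem~\ref{t.I} hold.
\end{maintheorem}

The threshold~\eqref{e.delta} depends only on $k,q,\sigma_1$ and $d$. Thus
Theorem~\ref{t.II} contains both Theorem A and Theorem B of~\cite{AM}, and it
shows that (H3) and (H4) can be dropped from them.

\subsection{Standard facts}

Besides the Schauder--Tychonoff theorem and elementary properties of entropy, the
proofs use the following facts. In them, $F$ is an iterate of $f$ and $\eta$ is an
$f$-invariant probability.
\begin{enumerate}
\item[(F1)] For a finite Borel partition $\cA$ we have
$h_\eta(F,\cA)=H_\eta(\cA\mid\bigvee_{j\ge1}F^{-j}\cA)$. In particular,
\[
H_\eta(\cA\mid F^{-1}\cF)\le h_\eta(F,\cA)\le H_\eta(\cA\mid F^{-1}\cA).
\]
Also, $h_\eta(F,\cA)\to h_\eta(F)$ as the diameter of $\cA$ tends to $0$
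\cite[Theorems 4.14 and 8.3]{W}.
\item[(F2)] The entropy of $\eta$ is the average of the entropies of its ergodic
components \cite[Theorem 8.4]{W}.
\item[(F3)] If $\eta$ is ergodic and $\chi(\eta)$ is its smallest Lyapunov
exponent, then $\frac1n\log\|Df^n(x)^{-1}\|\to-\chi(\eta)$ almost everywhere
(Oseledets' theorem). The sequence is uniformly bounded, so the chain rule gives
$-\chi(\eta)\le\int\log a\,d\eta$.
\item[(F4)] If $\eta$ is ergodic and $\xi\in L^2(\eta)$ satisfies
$\mathbb E_\eta(\xi\mid f^{-1}\cF)=0$, then $S_n\xi/\sqrt n$ converges in law to
the centered Gaussian of variance $\int\xi^2d\eta$. This is the martingale central
limit theorem~\cite{B,G}.
\end{enumerate}

\section{The Ruelle--Perron--Frobenius operator}

From now on we assume~\eqref{e.H}. Put $\Lambda=e^{\osc\phi}$ and fix $\kappa$
such that
\[
\max\{\Theta(\alpha),\Theta(d)\}<\kappa,\qquad \theta:=\kappa\Lambda<1 .
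\]
Since $\alpha\le1\le d$, convexity gives $\Theta(1)<\kappa$ as well.

\subsection{Contraction on average}

\begin{lemma}\label{l.pair}
There is a function $\rho:M\times M\to[0,1]$, bounded above and below by positive
multiples of $\dist^\alpha$, with the following property. The preimages of any two
points $x,x'$ can be listed as $y_1,\dots,y_k$ and $y_1',\dots,y_k'$ so that
\begin{equation}\label{e.pair}
\frac1k\sum_{i}\rho(y_i,y_i')\le\kappa\,\rho(x,x').
\end{equation}
\end{lemma}

\begin{proof}
Join $x$ to $x'$ by a minimizing geodesic $\gamma:[0,\ell]\to M$ of unit speed.
Let $\gamma_1,\dots,\gamma_k$ be its lifts under $f$, where $\gamma_i$ runs from
$y_i$ to $y_i'$ and has length $\ell_i$. We have
$\ell_i\le\int_0^\ell a(\gamma_i(t))\,dt$, and the points $\gamma_i(t)$ are the
$k$ preimages of $\gamma(t)$. Hence
\[
\frac1k\sum_i\ell_i\le\Theta(1)\,\ell .
\]
The curve $\gamma_i$ stays within distance $\|a\|\ell$ of $y_i$. Since $a$ is
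uniformly continuous and $\Theta(\alpha)<\kappa$, there is $r>0$ such that
\begin{equation}\label{e.local}
\frac1k\sum_i\ell_i^\alpha\le\kappa\,\ell^\alpha\qquad\text{whenever }\ell\le r .
\end{equation}
If $\ell>r$, then $\ell_i^\alpha\le\|a\|^\alpha r^{\alpha-1}\ell$. Define $K$ by
$K(\kappa-\Theta(1))=\|a\|^\alpha r^{\alpha-1}$. In both cases,
\[
\frac1k\sum_i(\ell_i^\alpha+K\ell_i)\le\kappa\,(\ell^\alpha+K\ell).
\]
So we may take for $\rho$ a small multiple of $\dist^\alpha+K\dist$.
\end{proof}

Let $[u]$ be the least constant such that $|u(x)-u(x')|\le[u]\,\rho(x,x')$ for all
$x,x'$. Then $\|u\|_\alpha=\|u\|+[u]$ is equivalent to the usual norm of
$C^\alpha(M)$, and
\begin{equation}\label{e.Q}
\osc u\le[u],\qquad [uv]\le\|u\|\,[v]+[u]\,\|v\|,\qquad [Qu]\le\kappa\,[u].
\end{equation}
The last inequality follows from~\eqref{e.pair}.

\subsection{Exponential convergence}

Apply the Schauder--Tychonoff theorem to the map
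$\nu\mapsto\cL_\phi^*\nu/\int\cL_\phi1\,d\nu$. It gives a probability $\nu$ with
\[
\cL_\phi^*\nu=\lambda\nu,\qquad
\lambda=\int\cL_\phi1\,d\nu\ge k\,e^{\min\phi}.
\]
The operator $T=\cL_\phi/\lambda$ preserves integrals with respect to $\nu$. It
has the form $Tu=Q(wu)$, where $w=ke^\phi/\lambda$. If $b=\min w$, then $b\le1$
and $b\le w\le b\Lambda$. Put $B=[w]$.

\begin{lemma}\label{l.two}
For every $u\in C^\alpha(M)$,
\begin{equation}\label{e.LY}
[Tu]\le\theta\,[u]+B\,\|u\| .
\end{equation}
If moreover $u\ge0$, then for all $n\ge0$,
\begin{equation}\label{e.Harnack}
\max T^nu\le\Lambda^n\min T^nu+\theta^n[u].
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{e.Q}, $[Tu]\le\kappa[wu]\le\kappa\Lambda[u]+B\|u\|$. For $u\ge0$ we have
$b^nQ^nu\le T^nu\le(b\Lambda)^nQ^nu$, while $\osc Q^nu\le\kappa^n[u]$
by~\eqref{e.Q}. Therefore
\[
\max T^nu\le(b\Lambda)^n\big(\min Q^nu+\kappa^n[u]\big)
\le\Lambda^n\min T^nu+\theta^n[u].\qedhere
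\]
\end{proof}

\begin{remark}
Inequality~\eqref{e.Harnack} is what allows $B$ to be large. On the cone
$\{u>0:[u]\le L\min u\}$, the ratio $\|u\|/\min u$ can be of order $L$. So
\eqref{e.LY} alone gives invariance of this cone only for small $B$. This factor
$L$ is omitted in \cite[\S3.2]{AM}.
\end{remark}

\begin{theorem}\label{t.rpf}
There are a positive function $h\in C^\alpha(M)$, with $Th=h$ and
$\int h\,d\nu=1$, and constants $C>0$ and $\tau\in(0,1)$, such that
\[
\Big\|T^nu-h\int u\,d\nu\Big\|_\alpha\le C\tau^n\|u\|_\alpha
\qquad\text{for all }u\in C^\alpha(M),\ n\ge0 .
\]
\end{theorem}

\begin{proof}
For $L>0$ let $\cK_L=\{u\ge0:\int u\,d\nu=1,\ [u]\le L\}$. If $u\in\cK_L$, then
$\min T^ju\le1\le\max T^ju$ for all $j$, so~\eqref{e.Harnack} gives
\begin{equation}\label{e.bounds}
\Lambda^{-j}(1-\theta^jL)\le T^ju\le\Lambda^j+\theta^jL .
\end{equation}
Iterating~\eqref{e.LY} and using the upper bound, we get
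\[
[T^mu]\le\theta^mL+B\sum_{j<m}\theta^{m-1-j}(\Lambda^j+\theta^jL)
\le(\theta^m+mB\theta^{m-1})\,L+mB\Lambda^m .
\]
Fix $m$ with $\theta^m+mB\theta^{m-1}\le1/4$, and then fix $L\ge1$ with
$mB\Lambda^m\le L/4$. Thus $T^m\cK_L\subset\cK_{L/2}$.

Next fix a multiple $N$ of $m$ with $\theta^NL\le1/2$, and put
$c=\Lambda^{-N}/2\le1/2$. For $u\in\cK_L$ we have $[T^Nu]\le L/2$, and
$T^Nu\ge c$ by~\eqref{e.bounds}. Hence
\[
T^Nu=c+(1-c)\,u'\qquad\text{for some }u'\in\cK_L .
\]
The constant $c$ cancels in differences. So the set
$\cD=\{u_1-u_2:u_1,u_2\in\cK_L\}$ satisfies $T^N\cD\subset(1-c)\cD$.

A function $v$ with $\int v\,d\nu=0$ satisfies $\|v\|\le\osc v\le[v]$. It follows
that $\cD$ is bounded in $C^\alpha(M)$. It also follows that $\cD$ contains every
such $v$ with $[v]\le1$, since $v=(1+v)-1$. As $T$ is bounded on $C^\alpha(M)$, we
conclude that, with $\tau=(1-c)^{1/N}$,
\begin{equation}\label{e.zero}
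\|T^nv\|_\alpha\le C'\tau^n[v]\qquad\text{whenever }\int v\,d\nu=0 .
\end{equation}
Taking $v=T1-1$ shows that $T^n1$ converges in $C^\alpha(M)$. Its limit $h$
satisfies $Th=h$ and $\int h\,d\nu=1$. Also $h\ge c$, because $T^{jN}1\ge c$ for
all $j\ge1$. Finally, apply~\eqref{e.zero} to $v=u-h\int u\,d\nu$.
\end{proof}

In particular $\lambda$ is the spectral radius of $\cL_\phi$. Integrating the
estimate of the theorem shows that $\nu$ is the only probability with
$\cL_\phi^*\nu=\lambda\nu$.

\subsection{Decay of correlations and central limit theorem}

Define
\[
\mu=h\nu,\qquad g=\frac{e^\phi\,h}{\lambda\,h\circ f},\qquad
Pu(x)=\frac{T(hu)(x)}{h(x)}=\sum_{f(y)=x}g(y)\,u(y).
\]
Then $P1=1$ and $L^1(\mu)=L^1(\nu)$, with equivalent norms. Since
$T((u\circ f)vh)=u\,T(vh)$, we have
\begin{equation}\label{e.dual}
\int(u\circ f)\,v\,d\mu=\int u\,Pv\,d\mu
\end{equation}
for bounded Borel functions $u,v$. So $\mu$ is invariant,
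$\mathbb E_\mu(v\mid f^{-1}\cF)=(Pv)\circ f$, and \eqref{e.dual} extends to
$u\in L^1(\mu)$.

\begin{proposition}\label{p.stat}
The measure $\mu$ is ergodic and has properties (b) and (c) of Theorem~\ref{t.I}.
\end{proposition}

\begin{proof}
For $\beta=\alpha$, Theorem~\ref{t.rpf} applied to $hv$ gives
\begin{equation}\label{e.P}
\Big\|P^nv-\int v\,d\mu\Big\|\le C\tau^n\|v\|_{C^\beta}.
\end{equation}
For any other $\beta$, approximate $v$ uniformly to within $O(\varepsilon^\beta)$
by a function of Lipschitz norm $O(\varepsilon^{-1})$, and take
$\varepsilon=\tau^{n/2}$. Since $P$ does not increase the supremum norm, this
gives~\eqref{e.P} with $\tau^{\beta/2}$ in place of $\tau$. Property (b) follows
from \eqref{e.dual} and~\eqref{e.P}. Applying it to the indicator $u$ of an
invariant set shows that $\mu$ is ergodic.

Let $v$ be H\"older with $\int v\,d\mu=0$. By~\eqref{e.P}, the series
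$\varphi=\sum_{n\ge1}P^nv$ converges uniformly. The function
$\xi=v+\varphi-\varphi\circ f$ satisfies $P\xi=Pv+P\varphi-\varphi=0$, so (F4)
applies to it. As $S_nv-S_n\xi$ is uniformly bounded, $S_nv/\sqrt n$ converges in
law to the centered Gaussian of variance $\int\xi^2d\mu$. The functions
$\xi\circ f^j$ are pairwise orthogonal and the correlations of $v$ are summable,
so
\[
\int\xi^2\,d\mu=\lim_{n\to\infty}\frac1n\int(S_nv)^2\,d\mu=\sigma^2 .
\]
If $\sigma=0$, then $v=\varphi\circ f-\varphi$ almost everywhere. Conversely, if
$v$ is the coboundary of any measurable function, then $S_nv/\sqrt n\to0$ in
probability, so $\sigma=0$.
\end{proof}

\section{Existence of the equilibrium state}

The next lemma holds for every $C^1$ local diffeomorphism of $M$.

\begin{lemma}\label{l.entropy}
For every ergodic measure $\eta$ and every continuous function $\psi$,
\[
h_\eta(f)+\int\psi\,d\eta\le\log\|\cL_\psi1\|+d\,\max\{0,-\chi(\eta)\}.
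\]
\end{lemma}

\begin{proof}
Fix $n$ and put
\[
F=f^n,\qquad D(y)=\max\{1,\|DF(y)^{-1}\|\},\qquad \Psi=S_n\psi-d\log D .
\]
For $0<\varepsilon\le1$, let $Z\subset M$ be a maximal $\varepsilon$-separated
set. Assigning each point to a nearest point of $Z$ gives a Borel partition
$\cA=\{A_z\}_{z\in Z}$ with
$B(z,\varepsilon/2)\subset A_z\subset B(z,\varepsilon)$. By comparison of volumes,
a ball of radius $t\varepsilon$ with $t\ge1$ meets at most $C_0t^d$ cells, where
$C_0$ depends only on $M$.

Let $\varepsilon$ be small, depending on $n$. Lifting the geodesics that start at
$z$, and using the uniform continuity of $D$, we get
\[
F^{-1}A_z\subset\bigcup_{F(y)=z}B\big(y,2D(y)\varepsilon\big).
\]
By uniform continuity again, $\Psi\le\Psi(y)+1$ on every cell that meets the ball
$B(y,2D(y)\varepsilon)$. Hence, with $C_1=2^de\,C_0$,
\[
\sum_{A\cap F^{-1}A_z\ne\emptyset}e^{\sup_A\Psi}
\le C_1\sum_{F(y)=z}D(y)^de^{\Psi(y)}
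=C_1\,\cL_\psi^n1(z)\le C_1\|\cL_\psi1\|^n .
\]
Jensen's inequality gives $\sum_ip_i(b_i-\log p_i)\le\log\sum_ie^{b_i}$ for any
probability vector $(p_i)$ and real numbers $b_i$. Apply it with
$p_A=\eta(A\mid F^{-1}A_z)$ and $b_A=\sup_A\Psi$, and average over $z$ with the
weights $\eta(F^{-1}A_z)$. The result is
\[
H_\eta(\cA\mid F^{-1}\cA)+\int\Psi\,d\eta\le\log C_1+n\log\|\cL_\psi1\| .
\]
Let $\varepsilon\to0$, use (F1) and $h_\eta(F)=nh_\eta(f)$, and divide by $n$:
\[
h_\eta(f)+\int\psi\,d\eta\le\log\|\cL_\psi1\|+\frac{\log C_1}{n}
+\frac dn\int\log D\,d\eta .
\]
Since $C_1$ does not depend on $n$, the lemma follows from (F3) as $n\to\infty$.
\end{proof}

\begin{lemma}\label{l.gap}
If $\eta$ is ergodic and $\chi(\eta)\le0$, then $\cE(\eta)<\log\lambda$.
\end{lemma}

\begin{proof}
Take $\psi=\phi+d\log a$ in Lemma~\ref{l.entropy}. By (F3), the last term there is
at most $d\int\log a\,d\eta$, which also appears on the left. Cancelling it, we
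get
\[
e^{\cE(\eta)}\le\|\cL_\psi1\|\le k\,e^{\max\phi}\,\Theta(d)
<k\,e^{\min\phi}\le\lambda .\qedhere
\]
\end{proof}

\begin{proposition}\label{p.exist}
The measure $\mu$ is an equilibrium state, $\cE(\mu)=\log\lambda$, and
$\chi(\mu)>0$.
\end{proposition}

\begin{proof}
By the definition of $g$, every invariant probability $\eta$ satisfies
\begin{equation}\label{e.g}
h_\eta(f)+\int\log g\,d\eta=\cE(\eta)-\log\lambda .
\end{equation}
Let $\eta$ be ergodic. If $\chi(\eta)>0$, then Lemma~\ref{l.entropy} with
$\psi=\log g$ gives $\cE(\eta)\le\log\lambda$, because $\cL_{\log g}1=1$. If
$\chi(\eta)\le0$, Lemma~\ref{l.gap} gives the same bound. By (F2), the bound holds
for all invariant probabilities.

Now let $\cA$ be a finite Borel partition into sets on which $f$ is injective. For
$A\in\cA$, the function $\mathbb E_\mu(1_A\mid f^{-1}\cF)=(P1_A)\circ f$ equals
$g$ on $A$. So (F1) gives
\[
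h_\mu(f)\ge H_\mu(\cA\mid f^{-1}\cF)=-\int\log g\,d\mu .
\]
By~\eqref{e.g}, this says $\cE(\mu)\ge\log\lambda$. Thus $\mu$ is an equilibrium
state. It is ergodic, so $\chi(\mu)>0$ by Lemma~\ref{l.gap}.
\end{proof}

\section{Proof of Theorems~\ref{t.I} and~\ref{t.II}}

\begin{proof}[Proof of Theorem~\ref{t.I}]
After Propositions~\ref{p.stat} and~\ref{p.exist}, only uniqueness remains. By
(F2), almost every ergodic component of an equilibrium state is an equilibrium
state. So it suffices to consider an ergodic $\eta$ with $\cE(\eta)=\log\lambda$.
Then $\chi(\eta)>0$ by Lemma~\ref{l.gap}.

Given a continuous function $u$ and a real number $t$, put
\[
\psi_t=\log g+t\,\big(u-(Pu)\circ f\big).
\]
Uniformly in $x$, as $t\to0$,
\[
\cL_{\psi_t}1(x)=\sum_{f(y)=x}g(y)\,e^{t(u(y)-Pu(x))}=1+O(t^2),
\]
because the linear term vanishes by the definition of $P$. Now \eqref{e.g} and
Lemma~\ref{l.entropy} give
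\[
t\int(u-Pu)\,d\eta=h_\eta(f)+\int\psi_t\,d\eta\le O(t^2).
\]
Since $t$ can have either sign, $\int Pu\,d\eta=\int u\,d\eta$ for every
continuous $u$. For H\"older $u$, iteration and~\eqref{e.P} yield
\[
\int u\,d\eta=\lim_{n\to\infty}\int P^nu\,d\eta=\int u\,d\mu .
\]
Hence $\eta=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.II}]
Each point has at most $q$ preimages in $R_1\cup\dots\cup R_q$, so
$\Theta\le\vartheta$. Condition~\eqref{e.delta} says that $\vartheta'(d)\le0$.
Since $\vartheta$ is convex, it follows that $\vartheta(d)\le\vartheta(\alpha)$.
Thus (H2) implies~\eqref{e.H}.
\end{proof}

\section{Final comments}

After stating their theorems, Arbieto and Matheus list auxiliary inequalities
(1)--(6) for the constants, in terms of a parameter $\gamma$ close to $1$. Their
inequality (1) gives $1+\delta_0<\sigma_1^{(1-\gamma)/\gamma}$. It therefore
implies~\eqref{e.delta} once $\gamma$ is close enough to $1$. We now show how the
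proof adapts if one keeps their inequalities in place of~\eqref{e.delta}.

Hypothesis~\eqref{e.H} was used only to obtain Lemma~\ref{l.pair}, with some
$\kappa<e^{-\osc\phi}$, and Lemma~\ref{l.gap}. So it suffices to check these two
statements.

\subsection{Contraction from the Markov partition}

Under (H1) and (H2), Lemma~\ref{l.pair} holds for every
$\kappa>\vartheta(\alpha)$, with no further condition on $\delta_0$.

Indeed, each $R_j$ has nonempty interior, since an iterate of $f$ maps it onto
$M$. The boundaries of the sets $R_i$ are nowhere dense, so $R_j$ contains a point
that lies in no other $R_i$. The preimages of this point lie in $k$ distinct sets
$R_i$, and the image of each of these contains $R_j$. This gives $k$ continuous
inverse branches on $R_j$, which differ everywhere because $R_j$ is connected.
Hence the lifts of a curve of length $\ell$ in $R_j$ lie in $k$ distinct sets
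$R_i$, and their lengths satisfy
$\frac1k\sum_i\ell_i^\alpha\le\vartheta(\alpha)\,\ell^\alpha$.

Let $\rho_0(x,x')$ be the infimum of $\sum_m\operatorname{length}(\gamma_m)^\alpha$
over finite chains of curves $\gamma_m$ from $x$ to $x'$, each contained in one
$R_j$. Then $\rho_0\ge\dist^\alpha$. Also $\rho_0$ is bounded, because $M$ is
connected and the inner diameters are finite. Lifting chains shows that $\rho_0$
satisfies~\eqref{e.pair}; the infimum causes no difficulty, as there are only
finitely many pairings.

On the other hand, \eqref{e.local} uses only $\Theta(\alpha)<\kappa$, and it shows
that $\dist^\alpha$ satisfies~\eqref{e.pair} when $\dist(x,x')\le r$. Choose
$K\ge1$ with $Kr^\alpha\ge\sup\rho_0$. Then $\min\{\rho_0,K\dist^\alpha\}$
satisfies~\eqref{e.pair} for all $x,x'$: use the pairing of whichever term attains
the minimum at $(x,x')$. A small multiple of this function is the required $\rho$.

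\subsection{The hypotheses (H3) and (H4)}

If $\eta$ is ergodic and $\chi(\eta)\le0$, then $\eta$ has at most $d-1$ positive
exponents. By Ruelle's inequality~\cite{R1}, the entropy is at most their sum. So
Lemma~\ref{l.gap} holds whenever
\[
\osc\phi<\log k-\max_{0\le j<d}\ \max_{x\in M}\log\|\wedge^jDf(x)\| .
\]
For $d\le2$ this follows from (4) of~\cite{AM}, the quantitative form of (H3). For
$d\ge3$, inequality (4) involves only $j=d-1$, and this does not bound the sum of
the positive exponents when two exponents are negative. The use of Ruelle's
inequality in \cite[Appendix~III]{AM} thus also needs the smaller values of $j$,
as in~\cite{OV1}. We make no claim about (4) alone when $d\ge3$
and~\eqref{e.delta} fails.

Under (H4) and its accompanying inequalities, \cite[Theorem 2.3]{AM} quotes
from~\cite{O} that ergodic equilibrium states exist and that all their exponents
are positive. Granting this, Lemma~\ref{l.entropy} with $\psi=\log g$ shows that
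the pressure is at most $\log\lambda$. An ergodic measure with
$\cE(\eta)\ge\log\lambda$ is then an equilibrium state, so $\chi(\eta)>0$. This is
Lemma~\ref{l.gap}. The proofs of Theorems~\ref{t.I} and~\ref{t.II} do not use this
result of~\cite{O}.

\end{document}
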